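\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=28mm,right=24mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Sakaguchi's characterizations of parallel hyperplanes in multi-layered heat conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let heat flow through three layers of constant conductivities, separated by two entire graphs. Sakaguchi proved, under suitable conditions, that the graphs are parallel hyperplanes if the lower one, or a surface near it in the middle layer, is stationary isothermic or has the constant flow property. We give a short proof of his four theorems. The lower interface is treated by a leading-order boundary layer limit, and the upper one by the sign of a volume potential. The proof needs no assumption on the thickness of the middle layer, no smoothness of the upper interface, and no uniform regularity of the lower one.
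\end{abstract}

\section{Introduction}\label{s1}

Let $N\ge2$ and write points of $\R^N$ as $x=(y,x_N)$. Take $f\in C^2(\R^{N-1})$ and $g,h\in C^0(\R^{N-1})$ with $f<g<h$, and put
\[
\Omega=\{x_N>f(y)\},\qquad G=\{x_N>g(y)\},\qquad D=\{x_N>h(y)\}.
\]
The conductivity $\sigma$ equals $\sigma_c$ in $D$, $\sigma_s$ in $\Omega\setminus D$ and $\sigma_m$ in $\Omega^c=\R^N\setminus\Omega$. The three constants are positive, and $\sigma_c\ne\sigma_s$. The temperature $u$ is the bounded weak solution of the Cauchy problem
\begin{equation}\label{C}
u_t=\dv(\sigma\nabla u)\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\X_{\Omega^c},
\end{equation}
or of the initial-boundary value problem
\begin{equation}\label{IB}
u_t=\dv(\sigma\nabla u)\ \text{ in }\Omega\times(0,\infty),\qquad u=1\ \text{ on }\partial\Omega\times(0,\infty),\qquad u(\cdot,0)=0 .
\end{equation}
A hypersurface is \emph{stationary isothermic} if $u$ is constant on it at each time $t>0$. It has the \emph{constant flow property} if the normal derivative of $u$ is constant on it at each time $t>0$. Our first theorem imposes these conditions on $\partial\Omega$, and the second imposes them on $\partial G$.

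\begin{theorem}\label{T1}
Assume that $N\le8$ or that $\nabla f$ is bounded. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $u$ solves \eqref{C} and $\partial\Omega$ is stationary isothermic;
\item[\rm(b)] $u$ solves \eqref{IB} and $\partial\Omega$ has the constant flow property.
\end{itemize}
Then $\partial\Omega$ and $\partial D$ are parallel hyperplanes.
\end{theorem}

\begin{theorem}\label{T2}
Assume that
\begin{equation}\label{osc}
N\le3\quad\text{or}\quad\sup\{|f(y)-f(\hat y)|:|y-\hat y|\le1\}<\infty,
\end{equation}
and that
\begin{equation}\label{near}
\dist(x,\partial\Omega)\le\dist(x,\overline D)\quad\text{for all }x\in\partial G .
\end{equation}
Let $u$ solve \eqref{C} or \eqref{IB}, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $\partial G$ is stationary isothermic;
\item[\rm(b)] $g\in C^1(\R^{N-1})$ and $\partial G$ has the constant flow property.
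\end{itemize}
Then $\partial\Omega$ and $\partial D$ are parallel hyperplanes.
\end{theorem}

Theorem \ref{T1} contains Theorems 1.1 and 1.3 of Sakaguchi \cite{S20}, and Theorem \ref{T2} contains his Theorems 1.2 and 1.4. He assumes in addition that $h\in C^2$, that $h-f$ attains its infimum, and that $h-f$ attains its supremum if this is finite. In the situation of Theorem \ref{T1} he also takes $\partial\Omega$ to be uniformly of class $C^6$. In case (a) he later relaxed this to uniform $C^2$ regularity \cite{S24}. For two phases, with $D$ absent and $\sigma_s\ne\sigma_m$, a result in all dimensions is proved in \cite{CSU}.

We keep the plan of \cite{S20}: take the Laplace transform in time, show that $\partial\Omega$ is flat, and then show that $\partial D$ is flat. The main simplification is in the last step. In \cite{S20}, following \cite{S17}, that step is a long case analysis based on Hopf's lemma at extremal points of $\partial D$ and on four auxiliary comparison and maximum principles. Here we write the transmission problem as a constant coefficient equation with a source, which is a standard device, and read off the sign of the resulting potential at two heights. No extremal point is needed, and this is why the assumptions on $h-f$ disappear.

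The curvature of $\partial\Omega$ is obtained in \cite{S20} from the barriers of \cite{CMS} and the heat content asymptotics of \cite{S16}. In \cite{S24} it is obtained from a two-term parabolic blow-up. We need only the first term of an elliptic blow-up (Lemma \ref{layer}). For Theorem \ref{T1}, Green's formula then supplies the mean curvature. For Theorem \ref{T2} we use mean values over touching balls, an idea due to Magnanini and Sakaguchi \cite{MS02} and adapted to the constant flow property in \cite{CMS}. This leads to a Liouville theorem from \cite{MS10,S13}, which we prove again with a shorter ending. No result of these papers is assumed. Apart from textbook linear theory and invariance of domain, we quote only the classical facts on the minimal surface equation listed in section \ref{s2}, on which the original proof also depends.

Section \ref{s2} contains the boundary layer limit and its consequence for touching balls. Sections \ref{s3} and \ref{s4} prove Theorems \ref{T2} and \ref{T1}, respectively. Both end by applying Theorem \ref{T5} on the upper interface, which is proved in section \ref{s5}. The Liouville theorem is proved in section \ref{s6}.

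\section{Preliminaries}\label{s2}

Let $\delta$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Let $n$ be the upward unit normal to $\partial\Omega$, let $\kappa_1,\dots,\kappa_{N-1}$ be the principal curvatures with respect to $n$, and put $H=\sum_j\kappa_j$. The function $\delta$ is $C^2$ near $\partial\Omega$. On $\partial\Omega$ its gradient is $n$ and its Hessian has eigenvalues $-\kappa_1,\dots,-\kappa_{N-1},0$; see \cite[\S14.6]{GT}.

Since $\overline\Omega+te_N\subset\Omega$ for $t>0$, the function $\delta$ increases strictly along each vertical line, from $-\infty$ to $+\infty$. Thus its level sets are entire graphs. Given $\rho>0$, take points where $\delta=\pm\rho$, and let $z_\pm$ be nearest points to them on $\partial\Omega$. A ball of radius $\rho$ touches $\partial\Omega$ from above at $z_+$, and another from below at $z_-$. Hence
\begin{equation}\label{balls}
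\kappa_j(z_+)\le1/\rho,\qquad\kappa_j(z_-)\ge-1/\rho\qquad(j=1,\dots,N-1).
\end{equation}

We have $H=\M f$, where $\M v=\dv\big(\nabla v/\sqrt{1+|\nabla v|^2}\big)$. We shall use the following facts.
\begin{itemize}
\item[(M1)] A $C^2$ solution of $\M v=0$ on $\R^{N-1}$ is affine if $N\le8$ (the Bernstein theorem, \cite[Theorem 17.8]{Gi}) or if $\nabla v$ is bounded (Moser \cite{Mo}).
\item[(M2)] In a ball, $\M v=0$ is solvable for all continuous boundary values, and the comparison principle holds. At the center of a unit ball, each derivative of a solution is bounded in terms of its oscillation in that ball \cite[Theorems 10.1, 16.9 and Corollary 16.7]{GT}.
\end{itemize}

For $k>0$ define
\[
w_k(x)=\lambda\int_0^\infty e^{-\lambda t}u(x,t)\,dt,\qquad\lambda=\sigma_sk^2 ,
\]
and in problem \eqref{IB} extend $w_k$ by $1$ to $\Omega^c$. Then $0<w_k\le1$, and $w_k$ is a continuous weak solution of
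\begin{equation}\label{eq}
-\dv(\sigma\nabla w_k)+\lambda w_k=\lambda\X_{\Omega^c},
\end{equation}
in $\R^N$ for \eqref{C} and in $\Omega$ for \eqref{IB}. In particular $\Delta w_k=k^2w_k$ in $\Omega\setminus\overline D$. The hypotheses of the theorems pass to $w_k$: on the surface in question, $w_k$ is constant in case (a), and its normal derivative is constant in case (b). Differentiation under the integral is justified by the local gradient estimate $|\nabla u|\le C(1+t^{-1/2})$ for the heat equation, which for \eqref{IB} holds up to $\partial\Omega$.

If $\dv(\sigma\nabla v)=\lambda v$, testing with $\eta^2v$, where $\eta$ is a Lipschitz cut-off function, gives
\begin{equation}\label{energy}
\int\eta^2\big(\tfrac12\sigma|\nabla v|^2+\lambda v^2\big)\,dx\le2\int\sigma|\nabla\eta|^2v^2\,dx .
\end{equation}

\begin{lemma}\label{uniq}
Let $U$ be $\R^N$, a half-space or a slab, and let $\sigma$ lie between two positive constants. Let $v$ be a bounded weak solution of $\dv(\sigma\nabla v)=\lambda v$ in $U$, with zero Dirichlet or zero Neumann data on each component of $\partial U$. Then $v=0$.
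\end{lemma}

\begin{proof}
In \eqref{energy} take $\eta=(e^{-\varepsilon|x|}-s)^+$ with $2\varepsilon^2\sup\sigma<\lambda$, and let $s\downarrow0$.
\end{proof}

Put $\theta=\sqrt{\sigma_s/\sigma_m}$. Let $\gamma=1/(1+\theta)$ for problem \eqref{C} and $\gamma=1$ for problem \eqref{IB}, and set
\[
\Phi(s)=\gamma e^{-s}\quad(s\ge0),\qquad\Phi(s)=1-(1-\gamma)e^{\theta s}\quad(s<0).
\]

\begin{lemma}\label{layer}
{\rm(1)} There is $c>0$, independent of $k$, such that $w_k\le2e^{-ck\delta}$ in $\Omega$.

{\rm(2)} If $x_k\to z\in\partial\Omega$ and $k\delta(x_k)\to s\in\R$ as $k\to\infty$, then $w_k(x_k)\to\Phi(s)$.
\end{lemma}

\begin{proof}
(1) Let $B_{2\rho}(x)\subset\Omega$. The local maximum principle for subsolutions \cite[Theorem 8.17]{GT} and \eqref{energy} give
\[
w_k(x)\le C\Big(\rho^{-N}\int_{B_\rho(x)}w_k^2\Big)^{1/2}\le\frac{C_1}{k\rho}\sup_{B_{2\rho}(x)}w_k ,
\]
where $C_1$ depends only on $N,\sigma_c,\sigma_s$. Take $\rho=2C_1/k$. Then the supremum of $w_k$ over $\{\delta\ge t\}$, $t\ge0$, is at least halved whenever $t$ increases by $4C_1/k$.

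(2) Let $W_k(X)=w_k(x_k+X/k)$. The rescaled domains converge, locally in $C^1$, to the half-space $\{s+X\cdot n(z)>0\}$, and the rescaled copies of $D$ leave every compact set. The $W_k$ are locally bounded in $H^1$ by the energy estimate. They are locally equicontinuous by the De Giorgi--Nash estimates \cite[Theorems 8.24, 8.29]{GT}. So every sequence has a subsequence converging locally uniformly, and weakly in $H^1_{\rm loc}$, to a bounded solution of problem \eqref{eq} for this half-space, with $\lambda=\sigma_s$ and $D$ empty. The function $\Phi(s+X\cdot n(z))$ is such a solution, and by Lemma \ref{uniq} it is the only one. Now put $X=0$.
\end{proof}

The next statement is a version for $w_k$ of the asymptotic formulas in \cite{MS02,S16}.

\begin{proposition}\label{touch}
Let $B=B_r(p)\subset\Omega$ and $Z=\overline B\cap\partial\Omega$. Let $\omega\in C^0(\overline B)$ be positive on $Z$, and put $I_k=k^{(N+1)/2}\int_Bw_k\,\omega\,dx$. As $k\to\infty$:
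\begin{itemize}
\item[\rm(1)] if $Z=\emptyset$, then $I_k\to0$;
\item[\rm(2)] if $Z\ne\emptyset$, then $\liminf I_k>0$;
\item[\rm(3)] if $Z=\{z\}$, then $I_k\to\gamma\,(2\pi)^{\frac{N-1}2}\omega(z)\prod_j\big(\frac1r-\kappa_j(z)\big)^{-1/2}\in(0,+\infty]$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{layer}(1), the part of $B$ outside any neighborhood of $Z$ contributes $o(1)$ to $I_k$. This proves (1) and allows us to assume $\omega\ge0$. Fix $z\in Z$ and use principal coordinates at $z$, so that $z=0$ and
\[
B=\{|x|^2<2rx_N\},\qquad\delta(x)=x_N-\tfrac12\textstyle\sum_j\kappa_jx_j^2+o(|x|^2),\qquad\kappa_j=\kappa_j(z)\le1/r .
\]
Substitute $x=(Y/\sqrt k,\,T/k)$. The Jacobian cancels the factor $k^{(N+1)/2}$, and the images of $B$ increase to $\{|Y|^2<2rT\}$. By Lemma \ref{layer}(2), the integrand tends to $\gamma\omega(z)\exp(-T+\frac12\sum_j\kappa_jY_j^2)$. The integral of this limit is
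\[
\gamma\,\omega(z)\int_{\R^{N-1}}\exp\Big(-\tfrac12\textstyle\sum_j\big(\frac1r-\kappa_j\big)Y_j^2\Big)\,dY ,
\]
which is the value in (3). Fatou's lemma gives (2), and also (3) when some $\kappa_j$ equals $1/r$. If $Z=\{z\}$ and all $\kappa_j<1/r$, then $\delta\ge c'x_N$ in $B$ for some $c'>0$. Indeed, this follows from the expansion near $z$ and from compactness elsewhere. By Lemma \ref{layer}(1) the integrand is then dominated by $Ce^{-cc'T}$, and (3) follows.
\end{proof}

Finally, if $B_r(p)\subset\Omega\setminus\overline D$, then
\begin{equation}\label{mean}
\int_{B_r(p)}w_k\,dx=A\,w_k(p),\qquad\int_{B_r(p)}w_k(x)(x-p)\,dx=A'\,\nabla w_k(p),
\end{equation}
with $A,A'>0$ depending only on $N,k,r$. The first identity is the mean value property of $\Delta-k^2$. For the second, apply the first to $\nabla w_k$ in $\int_{\partial B_\rho(p)}w_k(x)(x-p)\,dS=\rho\int_{B_\rho(p)}\nabla w_k\,dx$ and integrate in $\rho$.

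\section{Proof of Theorem \ref{T2}: touching balls}\label{s3}

\begin{lemma}\label{par}
Under the hypotheses of Theorem \ref{T2} there is $R>0$ such that $G=\{\delta>R\}$ and, for every $z\in\partial\Omega$,
\begin{equation}\label{W}
\overline{B_R(z+Rn(z))}\cap\partial\Omega=\{z\},\qquad\max_j\kappa_j(z)<\frac1R,\qquad\prod_j(1-R\kappa_j(z))=1 .
\end{equation}
\end{lemma}

\begin{proof}
For $p\in\partial G$ let $Z(p)$ be the set of nearest points to $p$ on $\partial\Omega$. Put $\omega_p=1$ in case (a). In case (b) put $\omega_p(x)=(x-p)\cdot\nu(p)$, where $\nu$ is the outward unit normal of $G$. By \eqref{near} we have $B_{\delta(p)}(p)\subset\Omega\setminus\overline D$, so \eqref{mean} gives
\begin{equation}\label{bal}
\int_{B_r(p)}w_k\,\omega_p\,dx=\int_{B_r(q)}w_k\,\omega_q\,dx\qquad\text{for }p,q\in\partial G,\ \ 0<r\le\min\{\delta(p),\delta(q)\}.
\end{equation}

\emph{Step 1: $\delta$ is constant on $\partial G$.} Fix $q\in\partial G$. As in Ekeland's principle \cite{Ek}, let $p$ minimize $\delta(x)+\frac12|x-q|$ over $\overline G$. Then $\delta(p)\le\delta(q)$. Let $z$ be a nearest point to $p$ on $\partial\Omega$, and let $\xi$ be a unit vector with $\xi\cdot(z-p)>\frac12|z-p|$. For small $t>0$ we have $\delta(p+t\xi)<\delta(p)-t/2$, so $p+t\xi\notin\overline G$ by minimality. This applies to an open cone of directions around $z-p$. Hence $p\in\partial G$, and in case (b) also $(z-p)\cdot\nu(p)>0$. In both cases, $\omega_p>0$ on $Z(p)$.

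If some $q'\in\partial G$ had $\delta(q')>\delta(p)$, then \eqref{bal} for $p$, $q'$ and $r=\delta(p)$ would contradict (1) and (2) of Proposition \ref{touch}. Thus $\sup_{\partial G}\delta\le\delta(p)\le\delta(q)$. Since $q$ was arbitrary, $\delta$ equals a constant $R>0$ on $\partial G$. By the vertical monotonicity of $\delta$, we get $G=\{\delta>R\}$ and $\partial G=\{\delta=R\}$.

\emph{Step 2: $Z(p)$ is a single point.} In case (a) we first check that $g\in C^1$. For $z\in Z(p)$ we have $p-z=Rn(z)$, so $\omega(x)=p_N-x_N$ is positive on $Z(p)$. By \eqref{mean} and Proposition \ref{touch}(2), $\partial_Nw_k(p)<0$ for large $k$. Since $w_k$ is constant on $\partial G$, the implicit function theorem shows that $\partial G$ is a smooth graph near $p$.

Now, in both cases, if $z\in Z(p)$ then the ball $B_R(z)$ is disjoint from $G$ and has $p$ on its boundary. Therefore $z=p+R\nu(p)$.

\emph{Step 3: the curvature equation.} The map $p\mapsto p+R\nu(p)$ from $\partial G$ to $\partial\Omega$ is continuous, and it has the left inverse $z\mapsto z+Rn(z)$. Its image is open by invariance of domain. The image is also closed, being the set $\{z\in\partial\Omega:\delta(z+Rn(z))=R\}$. So the map is onto. This proves the first assertion in \eqref{W}, and also $\kappa_j\le1/R$.

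The value of $\omega_p$ at $p+R\nu(p)$ does not depend on $p$. Hence \eqref{bal} with $r=R$ and Proposition \ref{touch}(3) show that $\prod_j(1-R\kappa_j)$ is a constant $J\ge0$ on $\partial\Omega$. By \eqref{balls},
\[
(1-R/\rho)^{N-1}\le J\le(1+R/\rho)^{N-1}\qquad\text{for all }\rho>R .
\]
Thus $J=1$, and in particular $\kappa_j<1/R$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T2}]
By Lemma \ref{par} and Proposition \ref{Liou}, $\partial\Omega$ is a hyperplane. Choose coordinates in which $\Omega=\{x_N>0\}$ and $G=\{x_N>R\}$, and let $w=w_1$. For a horizontal vector $\Theta$, consider $w(\cdot+\Theta)-w$ in $\{x_N<R\}$ for problem \eqref{C}, and in $\{0<x_N<R\}$ for problem \eqref{IB}. There $\sigma$ depends only on $x_N$, so this difference solves the homogeneous equation with zero Dirichlet or Neumann data. It vanishes by Lemma \ref{uniq}. Thus $w$ depends only on $x_N$ below $\partial G$, and Theorem \ref{T5} applies.
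\end{proof}

\section{Proof of Theorem \ref{T1}: Green's formula}\label{s4}

In both cases $w_k$ is constant on the $C^2$ hypersurface $\partial\Omega$. Hence, near $\partial\Omega$, it is of class $C^1$ and $H^2$ up to the boundary from either side. Write $\partial_n^+w_k$ and $\partial_n^-w_k$ for the normal derivatives taken from inside and from outside $\Omega$.

Let $\eta\in C_c^\infty(\R^N)$ be supported in a ball centered on $\partial\Omega$, so small that it misses $\overline D$ and normal coordinates are valid in it. Green's formula for $w_k$ and $\eta e^{-k\delta}$ reads
\[
\int_{\partial\Omega}\big\{\eta\,(\partial_n^+w_k+kw_k)-w_k\,\partial_n\eta\big\}\,dS
=\int_\Omega w_ke^{-k\delta}\big\{\Delta\eta-2k\nabla\eta\cdot\nabla\delta-k\eta\Delta\delta\big\}\,dx .
\]
On the right substitute $x=z+(s/k)n(z)$ with $z\in\partial\Omega$ and $s>0$. The new integrand is dominated by $Ce^{-s}$, so by Lemma \ref{layer}(2) the integral tends to
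\[
\gamma\int_0^\infty e^{-2s}\,ds\int_{\partial\Omega}(\eta H-2\partial_n\eta)\,dS .
\]
On the left, $w_k\to\gamma$ on $\partial\Omega$. The terms with $\partial_n\eta$ cancel, and we obtain
\begin{equation}\label{in}
\int_{\partial\Omega}\eta\,(\partial_n^+w_k+kw_k)\,dS\to\frac\gamma2\int_{\partial\Omega}\eta H\,dS .
\end{equation}
In case (a) the same computation applies to $1-w_k$ outside $\Omega$, with $-\delta$, $-n$, $-H$, $\theta k$, $1-\gamma$ in place of $\delta$, $n$, $H$, $k$, $\gamma$. It gives
\begin{equation}\label{out}
\int_{\partial\Omega}\eta\,\big(\partial_n^-w_k+\theta k(1-w_k)\big)\,dS\to-\frac{1-\gamma}2\int_{\partial\Omega}\eta H\,dS .
\end{equation}

In case (b), the factor multiplying $\eta$ on the left of \eqref{in} is constant on $\partial\Omega$. In case (a), subtract $\sigma_m$ times \eqref{out} from $\sigma_s$ times \eqref{in}. The normal derivatives drop out because $\sigma_s\partial_n^+w_k=\sigma_m\partial_n^-w_k$, and the coefficient on the right is $\frac12(\sigma_s\gamma+\sigma_m(1-\gamma))>0$. So in either case there are numbers $c_k$, independent of $\eta$, such that
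\[
c_k\int_{\partial\Omega}\eta\,dS\to\int_{\partial\Omega}\eta H\,dS .
\]
It follows that $c_k$ converges and that $H$ is identically equal to the limit. By \eqref{balls} this constant is $0$, and by (M1) $\partial\Omega$ is a hyperplane.

Let $w=w_1$. In case (b), $w$ and $\partial_n^+w$ are constant on $\partial\Omega$ by hypothesis. In case (a), Lemma \ref{uniq} shows as in section \ref{s3} that $w$ is invariant in $\Omega^c$ under translations parallel to $\partial\Omega$. Then $\partial_n^+w$ is constant by the transmission condition. In both cases Theorem \ref{T5} finishes the proof. \qed

\section{An elliptic overdetermined problem}\label{s5}

The following is \cite[Theorem 5.1]{S20} without its assumptions on $h$.

\begin{theorem}\label{T5}
Let $\Omega=\{x_N>0\}$. Let $D$ be the open epigraph, in some Cartesian coordinates, of a continuous function, with $\overline D\subset\Omega$. Let $\sigma=\sigma_c$ in $D$ and $\sigma=\sigma_s\ne\sigma_c$ in $\Omega\setminus D$, and let $\lambda>0$. Suppose that $w$ is a bounded weak solution of $\dv(\sigma\nabla w)=\lambda w$ in $\Omega$, of class $C^1$ up to $\partial\Omega$ near $\partial\Omega$, and positive in $\overline\Omega$. If $w$ and $\partial_Nw$ are constant on $\partial\Omega$, then $\partial D$ is a hyperplane parallel to $\partial\Omega$.
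\end{theorem}

\begin{proof}
Let $\phi=\phi(x_N)$ solve $\sigma_s\phi''=\lambda\phi$ on $\R$ with the Cauchy data of $w$. Extend $w$ by $\phi$, and $\sigma$ by $\sigma_s$, to $\{x_N\le0\}$. The equation then holds in $\R^N$. In the connected open set $E=\R^N\setminus\overline D$ the function $w$ is analytic, so $w=\phi$ in $E$.

The heights $x_N$ of the points of $E$ fill an interval $(-\infty,L)$ with $0<L\le\infty$. On $[0,L)$ the function $\phi$ is bounded and positive, and hence strictly convex. So there is $r\in[0,L]$ such that
\begin{equation}\label{sign}
\phi'<0\ \text{ on }(0,r),\qquad\phi'>0\ \text{ on }(r,L).
\end{equation}

\emph{Step 1: a potential identity.} Put $\tau=\sqrt{\lambda/\sigma_c}$. Since $\partial D$ is a null set, $\sigma\nabla w=\sigma_c\nabla w+(\sigma_s-\sigma_c)\X_E\,\phi'e_N$ almost everywhere. Therefore, in the sense of distributions,
\[
\sigma_c(\tau^2-\Delta)w=(\sigma_s-\sigma_c)\,\partial_N(\phi'\X_E).
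\]
For finite $\rho\in[0,L]$, let $\phi_\rho$ equal $\phi$ for $x_N\le\rho$ and $\phi(\rho)e^{-\tau(x_N-\rho)}$ for $x_N>\rho$. Direct differentiation gives
\[
\sigma_c(\tau^2-\Delta)\phi_\rho=(\sigma_s-\sigma_c)\,\partial_N(\phi'\X_{\{x_N<\rho\}})+\Lambda(\rho)\,dS|_{\{x_N=\rho\}},\qquad\Lambda=\sigma_s\phi'+\sigma_c\tau\phi .
\]
(Up to a positive factor, $\Lambda$ is the coefficient $c_4$ of \cite[section 5]{S20}.) Let $K$ be the fundamental solution of $\tau^2-\Delta$,
\[
K(x)=\int_0^\infty(4\pi t)^{-N/2}e^{-\tau^2t-|x|^2/(4t)}\,dt .
\]
Then $\partial_NK\in L^1(\R^N)$, and $\partial_NK(x)$ has the sign of $-x_N$. Set
\[
\mu_\rho=\phi'\,(\X_E-\X_{\{x_N<\rho\}}),\qquad F_\rho=\partial_NK*\mu_\rho .
\]
The function $\mu_\rho$ is bounded and vanishes for $x_N<0$, and so $F_\rho$ is bounded and uniformly continuous. The function $w-\phi_\rho$ is also bounded. Subtracting the two equations above and using Lemma \ref{uniq}, we get
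\[
\sigma_c(w-\phi_\rho)=(\sigma_s-\sigma_c)F_\rho-\frac{\Lambda(\rho)}{2\tau}e^{-\tau|x_N-\rho|}\quad\text{in }\R^N .
\]
The left side vanishes at the points of $E$ of height at most $\rho$. Hence
\begin{equation}\label{key}
F_\rho(x)=\frac{\Lambda(\rho)}{2\tau(\sigma_s-\sigma_c)}\,e^{\tau(x_N-\rho)}\qquad\text{for }x\in E,\ x_N\le\rho .
\end{equation}

\emph{Step 2: $L$ is finite.} Otherwise $\phi$ is a decaying exponential. Put $x=0$ in \eqref{key} and let $\rho\to\infty$. The right side tends to $0$, while the left side tends to $\int_D\partial_NK(-x)\,|\phi'(x_N)|\,dx>0$.

\emph{Step 3: $\mu_r=0$ almost everywhere.} Suppose not. Below height $r$ we have $\mu_r=-\phi'\X_D$, and above it $\mu_r=\phi'\X_E$. So $\mu_r\ge0$ by \eqref{sign}, and therefore $F_r(0)>0$. By \eqref{key},
\begin{equation}\label{one}
\Lambda(r)/(\sigma_s-\sigma_c)>0 .
\end{equation}
Next, $\mu_L=-\phi'\X_{D\cap\{x_N<L\}}$ is nonnegative below height $r$ and nonpositive above it. If $x_N=r$, the kernel $\partial_NK(x-\cdot)$ has exactly the opposite signs. Thus $F_L\le0$ on $\{x_N=r\}$. Apply \eqref{key} with $\rho=L$ at points of $E$ whose heights increase to $r$. By the uniform continuity of $F_L$,
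\begin{equation}\label{two}
\Lambda(L)/(\sigma_s-\sigma_c)\le0 .
\end{equation}
If $r=L$, then \eqref{one} and \eqref{two} contradict each other. If $r<L$, then $\phi>0$ and $\phi'\ge0$ on $[r,L]$. So $\Lambda(r)$ and $\Lambda(L)$ are both positive, and again \eqref{one} and \eqref{two} are incompatible.

By Step 3 and \eqref{sign}, the open sets $D\cap\{x_N<r\}$ and $E\cap\{x_N>r\}$ have measure zero, and hence are empty. It follows that $\partial D=\{x_N=r\}$.
\end{proof}

\section{Appendix: a Liouville theorem}\label{s6}

The result below is due to Magnanini and Sakaguchi \cite{MS10} and, in this generality, to Sakaguchi \cite{S13}. The middle surface for $N=3$, the inequalities \eqref{sub} and the trapping of a minimal graph are all found in \cite{S13}. The proof there ends with local gradient estimates, a compactness argument and a strong comparison principle for viscosity solutions. We replace these by an elementary argument with one translation.

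\begin{proposition}\label{Liou}
If \eqref{osc} holds and \eqref{W} holds for every $z\in\partial\Omega$, then $f$ is affine.
\end{proposition}

\begin{proof}
By \eqref{W} and the inverse function theorem, $\delta$ is $C^2$ near $\{0\le\delta\le R\}$, with $\nabla\delta(z+tn(z))=n(z)$. So for $0<t\le R$ the level set $\{\delta=t\}$ is an entire $C^2$ graph with principal curvatures $\kappa_j/(1-t\kappa_j)$.

If $N=2$, then \eqref{W} says that $\kappa_1=0$. If $N=3$, it says that $\kappa_1+\kappa_2=R\kappa_1\kappa_2$, which means that $\{\delta=R/2\}$ is minimal. By (M1) this surface is a plane, and so $\kappa_1=\kappa_2=0$.

Assume now the second alternative in \eqref{osc}, and write $G=\{\delta>R\}=\{x_N>g(y)\}$. Each point of $\partial G$ is at distance $R$ from a point of $\partial\Omega$, so $g-f$ is bounded. Apply $\log s\le s-1$ to the numbers $(1-R\kappa_j)^{\pm1}$ and sum over $j$. By \eqref{W},
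\begin{equation}\label{sub}
\M f=\sum_j\kappa_j\le0\le\sum_j\frac{\kappa_j}{1-R\kappa_j}=\M g .
\end{equation}

\emph{Step 1: if $\Omega+\xi\subset G$, then $\Omega+\xi\subset P\subset G$ for some open half-space $P$.} The set $\Omega+\xi$ is the epigraph of a translate $f_\xi\ge g$ of $f$. Solve $\M v_i=0$ in $\{|y|<i\}$ with boundary values $g$. By \eqref{sub} and (M2) we have $g\le v_i\le f_\xi$, and a subsequence converges to an entire solution $v$ with $g\le v\le f_\xi$. Then $v-f$ is bounded, so $v$ has uniformly bounded oscillation on unit balls. By (M2) $\nabla v$ is bounded, and by (M1) $v$ is affine. Let $P$ be its epigraph.

\emph{Step 2.} Step 1 applies to $\xi=Ce_N$ for large $C$. Hence there is a unit vector $m$, with $m\cdot e_N>0$, for which
\[
\ell=\inf_{\Omega}x\cdot m\qquad\text{and}\qquad L=\sup_{\Omega^c}x\cdot m
\]
are finite. Every half-space contained in $\Omega$ has inner normal $m$, and $\sup_{G^c}x\cdot m=L+R$. So Step 1 shows that
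\begin{equation}\label{gap}
\Omega+\xi\subset G\quad\text{implies}\quad\xi\cdot m\ge L-\ell+R .
\end{equation}
Since $\partial\Omega\subset\{\ell\le x\cdot m\le L\}$, it suffices to exclude $\ell<L$.

Suppose that $\ell<L$, and define $s>0$ by $s\,e_N\cdot m=L-\ell$. For $\varepsilon>0$ put $\xi=se_N+(R-\varepsilon)m$. By \eqref{gap} there is $x\in\Omega$ with $x+\xi\notin G$. Thus $|x+\xi-p|\le R$ for some $p\notin\Omega$. By \eqref{W}, $x$ lies in some ball $B_R(q)\subset\Omega$. We have $p\cdot m\le L$ and $q\cdot m\ge\ell+R$. So the vectors $a=q-x$ and $b=x+\xi-p$ satisfy
\[
|a|\le R,\qquad|b|\le R,\qquad(a+b)\cdot m\ge2R-\varepsilon .
\]
As $\varepsilon\to0$, both must tend to $Rm$, and therefore $p-q=\xi-a-b\to se_N-Rm$. Fix $t\in(0,s)$ so small that $|te_N-Rm|<R$. For small $\varepsilon$ we obtain $p-(s-t)e_N\in B_R(q)\subset\Omega$. Since $\Omega$ is an epigraph, this gives $p\in\Omega$, a contradiction.
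\end{proof}

\end{document}
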